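\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\Proof}{\smallskip\noindent{\bf Proof: }}
\newcommand{\Remark}{\smallskip\noindent{\bf Remark: }}
\newcommand{\qed}{\hfill$\square$\smallskip}

\begin{document}
\title{Islands on the Elliptical Stadium\\ from the First Birkhoff Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\footnotetext{AMS subject classification: 37E40, 37J40, 37C83}

\begin{abstract}
We give a short proof of the theorem of Oliffson Kamphorst and Pinto de
Carvalho on elliptic islands around the pantographic orbits of the elliptical
stadium.

We show that the first Birkhoff coefficient of such an orbit cannot vanish
identically as the length $2h$ of the flat sides varies. The orbit therefore
has an island for all but finitely many $h$ in its interval of ellipticity.
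In particular, if the major semi-axis exceeds $\sqrt2$, there are islands for
arbitrarily large $h$.

The only results we quote are the Birkhoff Normal Form of order three and the
nondegenerate case of Moser's Twist Theorem.
\end{abstract}

\section{Introduction}

Cut an ellipse with semi-axes $a>1$ and $1$ along its minor axis, move the
halves a distance $2h$ apart, and close the gap with two parallel segments.
This table is the elliptical stadium. Its billiard map $T=T_{a,h}$ preserves
area, and it is analytic as long as the impacts avoid the four points where
the segments meet the arcs. A periodic orbit has an {\em elliptic island} if
its return map has closed invariant curves that surround the periodic point
and come arbitrarily close to it.

For $a<\sqrt2$ and large $h$ the Lyapunov exponents of $T$ are nonzero almost
everywhere, by a theorem of Donnay \cite{don}. Canale, Markarian, Oliffson
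Kamphorst and Pinto de Carvalho \cite{cana} studied the linear stability, in
that range of $a$, of a family of orbits $Pan(n,a,h)$ of period $4+2n$, called
pantographic. The last two authors \cite{kc} then proved that, for every
$n\ge0$ and every
$$a>\alpha_n=\sqrt{(2n+2)/(n+2)},$$
the orbit $Pan(n,a,h)$ has an island for infinitely many $h$. They deduced
that for $a>\sqrt2$ islands occur for arbitrarily large $h$, a step towards a
conjecture of Bunimovich \cite{bun}.

The proof in \cite{kc} leaves open whether the first Birkhoff coefficient
vanishes identically in $h$. It therefore runs through the coefficients of all
orders, and treats the case in which all of them vanish by a linearization
theorem for Diophantine rotation numbers, communicated by Herman. One can
shorten it by quoting R\"ussmann's stability theorem \cite{rus} (see also
\cite{fk}), but the degenerate cases are then handled inside that theorem.

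Here we show that the degenerate cases do not arise. If the first coefficient
vanishes, so does an explicit meromorphic function $\Theta$ of the angle of
reflection. We follow $\Theta$ to a complex branch point of the support
function of the ellipse. There only the derivatives of $\sqrt z$ matter,
whatever $n$ and $a$ are, and $\Theta$ tends to infinity. The proof needs no
higher Birkhoff coefficient and no linearization theorem, and it gives islands
for all but finitely many admissible $h$. Using the angle of reflection as the
parameter also reduces the linear analysis to a few lines.

The orbits, the quantity $\Delta$ below and the statement of
Proposition~\ref{prop:ell} come from \cite{cana,kc}; we reprove what we use.
Analytic dependence on the parameter is also the starting point of \cite{kc}.
Our generating function is built from that of Bialy and Mironov \cite{bm}, and
the proof of Lemma~\ref{lem:twist} uses Percival's averaged action \cite{per}.
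Poles of the first coefficient at real resonances were exploited in
\cite{moe,dms}, and explicit formulas for it at billiard orbits of period two
are given in \cite{kc2,jz}.

\section{Existence and ellipticity of the pantographic orbits}

Fix $a>1$ and an integer $n\ge0$, and put $c=\sqrt{a^2-1}$. We place the origin
at the centre of the right half-ellipse and denote by a bar the reflection in
the horizontal axis. Let $u(\psi)=(\sin\psi,\cos\psi)$. The support function of
the ellipse is $S(v)=\sqrt{a^2v_1^2+v_2^2}$, and we write
$$N(\psi)=S(u(\psi))=\sqrt{1+c^2\sin^2\psi}.$$
The point of the ellipse with outer normal $u(\psi)$ is
$$P(\psi)=\nabla S(u(\psi))=Nu+N'u'=(a^2\sin\psi,\cos\psi)/N,$$
and the radius of curvature there is $N+N''=a^2/N^3$.

Unfold the table across its flat sides and let $O=(-h,-n)$. The isometry
$\sigma(Q)=\overline{2O-Q}$ preserves the unfolded table. Its square is the
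translation by $(0,4n)$, which is undone by folding. The orbit $Pan(n,a,h)$
runs up a vertical chord from $\overline P$ to $P=P(\beta)$, flies through $O$
to $2O-P=\sigma^{-1}(\overline P)$, and then repeats itself by this symmetry.
Its impacts are required to avoid the four junction points. It leaves $P$ with
velocity $-u(2\beta)$, so $0<\beta<\pi/4$.

We take $\beta$ as the parameter. The height
$$y=\cos\beta/N(\beta)=N\cos\beta-N'\sin\beta$$
of $P$ decreases with $\beta$, from $1$ to $1/\sqrt{a^2+1}$, and satisfies
$$1+c^2y^2=\frac{a^2}{N^2},\qquad \cos2\beta=\frac{(a^2+1)y^2-1}{1+c^2y^2}.$$
The ray leaving $P$ meets the vertical axis at the height $m=(1-c^2y^2)/(2y)$.
It passes through $O$ exactly when
\begin{equation}\label{eq:h}
h=(n+m)\tan2\beta .
\end{equation}
Since $m$ increases with $\beta$, the right side is strictly increasing
wherever it is positive. So each $h>0$ gives at most one orbit.

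If $cy<1$, then $0<m<y$ and (\ref{eq:h}) defines a positive $h$. The ray leaves
the half-ellipse through its minor axis and descends from height $m$ to height
$-2n-m$ between the two columns of half-ellipses. On the way it crosses exactly
$n$ flat sides. Hence $Pan(n,a,h)$ exists whenever $cy<1$.

The lengths of the two flights are $l_1=2y$ and $l_2=2(n+y)/\cos2\beta$. We put
$\rho=(N+N'')\cos\beta=y(1+c^2y^2)$ and
\begin{equation}\label{eq:Delta}
\Delta=\Big(\frac{l_1}{\rho}-1\Big)\Big(\frac{l_2}{\rho}-1\Big)
=\frac{1-c^2y^2}{1+c^2y^2}\left(\frac{2(1+n/y)}{(a^2+1)y^2-1}-1\right).
\end{equation}

Next we describe half of the return map. A trajectory close to $Pan(n,a,h)$
enters the right half-ellipse with velocity $\overline{u(\varphi_0)}$, is
reflected at $\overline{P(\psi_0)}$ and at $P(\psi_1)$, and leaves with velocity
$-u(\varphi_1)$. Let
$$p_j=\langle P(\psi_j)-O,\,u'(\varphi_j)\rangle ,\qquad j=0,1.$$
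Thus $(\varphi_0,p_0)$ gives the direction and the signed distance from $O$ of
the mirror image of the incoming line, and $(\varphi_1,p_1)$ gives those of the
outgoing line. The map $\sigma$ is the half-turn about $O$ followed by the
mirror, so it turns the outgoing line into the incoming line with coordinates
$(\varphi_1,-p_1)$. Therefore
$$F(\varphi_0,p_0)=(\varphi_1,-p_1)$$
is an analytic map fixing $(2\beta,0)$, and $F^2$ is the return map $T^{4+2n}$
in these coordinates.

\begin{lemma}\label{lem:gen}
Suppose $cy\ne1$. Then $F$ preserves area and has an analytic generating
function $L$, with $p_j=\partial L/\partial\varphi_j$. In the variables
$s=(\varphi_0+\varphi_1)/2$ and $d=(\varphi_0-\varphi_1)/2$, it is even in $d$ and
\begin{equation}\label{eq:L}
L=2\sum_{\pm}N\Big(\frac s2\pm kd\Big)\cos\Big(\frac s2\pm(1-k)d\Big)
+2(h\sin s+n\cos s)\cos d+O(d^6),
\end{equation}
where $k=1/(1-c^2y(s/2)^2)$. Moreover ${\rm tr}\,DF(2\beta,0)=2-4\Delta$.
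\end{lemma}

\Proof
Let $u(\eta)$ be the direction between the two reflections. The law of
reflection says that $\psi_0=(\varphi_0-\eta)/2$ and $\psi_1=(\varphi_1+\eta)/2$.
Put
$$G=S\big(u(\varphi_0)+u(-\eta)\big)+S\big(u(\varphi_1)+u(\eta)\big)
-\langle O,\,u(\varphi_0)+u(\varphi_1)\rangle .$$
Since $\nabla S$ is homogeneous of degree zero,
$$G_{\varphi_j}=p_j,\qquad
G_\eta=\langle P(\psi_1)-\overline{P(\psi_0)},\,u'(\eta)\rangle .$$
So the trajectories are exactly the solutions of $G_\eta=0$. With
$\xi=(d-\eta)/2$ in place of $\eta$,
$$G=2\sum_\pm N\Big(\frac s2\pm\xi\Big)\cos\Big(\frac s2\pm(d-\xi)\Big)
+2(h\sin s+n\cos s)\cos d ,$$
which is even in the pair $(d,\xi)$. At the point $(s,d,\xi)=(2\beta,0,0)$ we
have $G=2y+2\langle P-O,u(2\beta)\rangle=l_1+l_2$ and
$$G_{ss}=\rho+l_1-G,\qquad G_{dd}=-G,\qquad G_{d\xi}=2l_1,\qquad
G_{\xi\xi}=4(\rho-l_1).$$
The last two formulas do not involve $h$, so they hold at every point
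$(s,0,0)$, with $l_1$ and $\rho$ evaluated at $s/2$.

As $cy\neq1$, we have $G_{\xi\xi}\ne0$. The solution of $G_\xi=0$ is then
analytic and odd in $d$, and equals $kd+O(d^3)$ with
$k=-G_{d\xi}/G_{\xi\xi}=1/(1-c^2y^2)$. Let $L$ be the critical value of $G$ in
$\xi$. Then $p_j=\partial L/\partial\varphi_j$. Replacing the critical point by
$kd$ changes $G$ by $O(d^6)$, which gives (\ref{eq:L}).

From now on write $L_{ij}=\partial_s^i\partial_d^jL(2\beta,0)$, the derivatives
being taken with $h$ fixed. We have $L_{20}=G_{ss}$ and
$L_{02}=G_{dd}-G_{d\xi}^2/G_{\xi\xi}$, so
\begin{equation}\label{eq:hess}
L_{20}=\rho-l_2,\qquad L_{02}-L_{20}=\frac{\rho^2}{l_1-\rho},\qquad
\Delta=\frac{L_{20}}{L_{20}-L_{02}} .
\end{equation}
In particular $L_{\varphi_0\varphi_1}=(L_{20}-L_{02})/4\ne0$, so $L$ generates
$F$ and $F$ preserves $d\varphi\wedge dp$. The angles
$\varphi_-,\varphi,\varphi_+$ of three consecutive points of an orbit of $F$
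satisfy
\begin{equation}\label{eq:EL}
L_{\varphi_1}(\varphi_-,\varphi)+L_{\varphi_0}(\varphi,\varphi_+)=0 .
\end{equation}
Linearizing this equation gives
${\rm tr}\,DF=2(L_{02}+L_{20})/(L_{02}-L_{20})=2-4\Delta$. \qed

The trace formula extends to $cy=1$ by continuity. So $Pan(n,a,h)$ is elliptic
exactly when $0<\Delta<1$ and $\Delta\ne1/2$, and it is hyperbolic when
$\Delta>1$. Let $I_n(a)$ be the set of $h>0$ for which the orbit exists and
$0<\Delta<1$.

\begin{proposition}\label{prop:ell}
The set $I_n(a)$ is nonempty if and only if $a>\alpha_n$. It is then a bounded
open interval on which $\Delta$ is strictly increasing. Its left endpoint is
$0$ if $a<\sqrt2$, and $na\sqrt{a^2-2}$ if $a\ge\sqrt2$.
\end{proposition}

\Proof
The second factor in (\ref{eq:Delta}) is positive on every pantographic orbit.
Indeed $l_2/\rho=(n+y)/(y^2(y-m))$, while $0<y-m<n+y$ by (\ref{eq:h}) and
$y<1$. Hence $\Delta>0$ exactly when $cy<1$, that is, when $\beta$ lies in an
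interval $(\beta_0,\pi/4)$. On this interval both factors are positive and
strictly increasing in $\beta$, and $\Delta\to\infty$ as $\beta\to\pi/4$. It
remains to look at $\beta_0$.

If $a\ge\sqrt2$, then at $\beta_0$ we have $cy=1$, $\Delta=0$ and
$\cos2\beta_0=1/c^2$, so $h=na\sqrt{a^2-2}$. Here $a>\alpha_n$ automatically.

If $a<\sqrt2$, then $\beta_0=0$. There $y=1$, $h=0$ and
$\Delta=(2/a^2-1)\big(2(n+1)/a^2-1\big)$, which is less than $1$ exactly when
$a>\alpha_n$. \qed

\section{Existence of the islands}

We use the following classical facts (\cite{mos}, Theorems 2.12 and 2.13). Let
$F$ be a real analytic area preserving map with a fixed point whose eigenvalues
$e^{\pm i\theta}$ satisfy $e^{ij\theta}\ne1$ for $j=1,2,3,4$.

\smallskip\noindent{\bf Birkhoff Normal Form.} {\em There are a real number
$\tau$ and a real analytic chart, with values $\zeta\in\mathbb C$ and centred at
the fixed point, in which
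$F(\zeta)=e^{i(\theta+\tau|\zeta|^2)}\zeta+O(|\zeta|^4)$.}

\smallskip\noindent{\bf Moser's Twist Theorem.} {\em If $\tau\ne0$, every
neighbourhood of the fixed point contains a closed invariant curve that
surrounds it.}

\smallskip
For our map and $h\in I_n(a)$ we have $\sin^2(\theta/2)=\Delta$ with
$0<\theta<\pi$, so the hypothesis on $\theta$ means $\Delta\ne1/2,\,3/4$. Put
$\gamma=1-\Delta$ and
$$A=\gamma L_{30}+\Delta L_{12},\qquad
B=(\gamma-\Delta)\gamma L_{30}+(3\gamma+\Delta)\Delta L_{12},$$
\begin{equation}\label{eq:Theta}
\Theta=\gamma^2L_{40}+2\gamma\Delta L_{22}+\Delta^2L_{04}
-\frac{2A^2}{L_{20}}+\frac{B^2}{(3-4\Delta)L_{20}} .
\end{equation}
The next lemma is a general fact about generating functions that are even in
$d$. It is proved in the appendix.

\begin{lemma}\label{lem:twist}
Let $0<\Delta<1$ and $\Delta\ne1/2,\,3/4$. If $\tau=0$, then $\Theta=0$.
\end{lemma}

After the substitution (\ref{eq:h}), $\Theta$ is a function of $\beta$ alone.
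The main step is the following.

\begin{lemma}\label{lem:main}
For every $n\ge0$ and $a>1$, the function $\Theta$ has only finitely many zeros
in $(0,\pi/4)$.
\end{lemma}

\Proof
Define $t_*>0$ by $\sinh t_*=1/c$. In the strip $|{\rm Im}\,\beta|<t_*$ we have
${\rm Re}\sin^2\beta\ge-\sinh^2({\rm Im}\,\beta)>-1/c^2$, so $N$ is holomorphic
there. By (\ref{eq:h}), (\ref{eq:Delta}) and (\ref{eq:L}), $\Theta$ is a
rational expression in $N$, $\sin\beta$ and $\cos\beta$. None of its
denominators vanishes identically, as the estimates below show. So $\Theta$ is
meromorphic in the strip. The strip contains the compact interval $[0,\pi/4]$,
and it suffices to prove that $\Theta\not\equiv0$.

Let $\beta$ tend to $\beta_*=it_*$ from inside the strip, and put $s=2\beta$ and
$z=s-2\beta_*$. Since $\sin\beta_*=i/c$ and $\cos\beta_*=a/c$, the function
$N^2$ has a simple zero at $z=0$. Consequently
$$k=\frac{N^2}{N^2-c^2\cos^2\beta}$$
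is holomorphic at $z=0$ and vanishes there, and every product $k^jN^{(j)}$ is
$z^{1/2}$ times a function holomorphic at $0$. Expanding (\ref{eq:L}) in $d$, we
get
$$L=z^{1/2}\big(f_0(z)+f_2(z)d^2+f_4(z)d^4\big)
+2(h\sin s+n\cos s)\cos d+O(d^6),$$
with $f_0,f_2,f_4$ holomorphic at $0$. Here $f_0(0)\ne0$, because
$z^{1/2}f_0=4N\cos\beta$.

Now $|y|$ is of exact order $|z|^{-1/2}$, and $\cos2\beta_*=1+2/c^2\neq0$. So
(\ref{eq:h}) gives $h=O(|z|^{-1/2})$. It follows that
$$L_{20}\sim-\tfrac14f_0(0)z^{-3/2},\qquad
L_{30}\sim\tfrac38f_0(0)z^{-5/2},\qquad
L_{40}\sim-\tfrac{15}{16}f_0(0)z^{-7/2},$$
$$L_{12}=O(|z|^{-1/2}),\qquad L_{04}=O(|z|^{-1/2}),\qquad
L_{22}=O(|z|^{-3/2}).$$
Also, by (\ref{eq:Delta}),
$$\Delta\to1,\qquad
\gamma\sim\Big(\frac2{c^2}+\frac2{a^2+1}\Big)y^{-2},$$
so $|\gamma|$ is of exact order $|z|$.

In (\ref{eq:Theta}) the first term is therefore of exact order $|z|^{-3/2}$,
and the next two are $O(|z|^{-1/2})$. Moreover $A\sim\gamma L_{30}$,
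$B\sim-\gamma L_{30}$ and $3-4\Delta\to-1$. Hence
$$\lim_{z\to0}\frac{\Theta}{\gamma^2L_{40}}
=1-3\lim_{z\to0}\frac{L_{30}^2}{L_{20}L_{40}}
=1-3\cdot\frac35\neq0 ,$$
and $\Theta\not\equiv0$. \qed

Remove from $I_n(a)$ the values of $h$ at which $\Delta=1/2$, $\Delta=3/4$ or
$\Theta=0$. They are finitely many, by Proposition~\ref{prop:ell} and
Lemma~\ref{lem:main}. For every other $h$, Lemma~\ref{lem:twist} gives
$\tau\ne0$. Moser's theorem then provides invariant curves for $F$, and these
are invariant under $F^2=T^{4+2n}$. We have proved:

\begin{theorem}\label{th:1}
Let $n\ge0$ and $a>\alpha_n$. Then $Pan(n,a,h)$ has an elliptic island for all
but finitely many $h$ in the nonempty open interval $I_n(a)$.
\end{theorem}

\Remark The set denoted $\cup I_j^4$ in \cite{kc} is $I_n(a)$ without the
finitely many $h$ at which $F^2$ has a resonance of order at most four. So
Theorem~\ref{th:1} contains Theorem~1 of that paper. We make no claim about the
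exceptional values of $h$. Isolated zeros of $\tau$ do occur in generic
families \cite{moe,dms}.

\section{The range of $h$ with islands}

\subsection{The case $a<\sqrt2$}

Since $\alpha_0=1$ and $\alpha_n\to\sqrt2$, the set of $n$ with $\alpha_n<a$ is
finite and nonempty. For these $n$ the intervals $I_n(a)$ all start at $0$, so
their union is an interval $(0,H(a))$. This $H(a)$ is the bound of \cite{cana}.
For $h>H(a)$, the proof of Proposition~\ref{prop:ell} shows that $\Delta>1$ for
every $n$, so all pantographic orbits are hyperbolic. For all but finitely many
$h<H(a)$, at least one of them has an island, by Theorem~\ref{th:1}.

\subsection{The case $a>\sqrt2$}

Now Theorem~\ref{th:1} applies to every $n$, and by Proposition~\ref{prop:ell}
the interval $I_n(a)$ lies to the right of $na\sqrt{a^2-2}$. Letting
$n\to\infty$ we recover the second theorem of \cite{kc}.

\begin{theorem}
For every $a>\sqrt2$, the set of $h$ for which $T_{a,h}$ has an elliptic island
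is unbounded.
\end{theorem}

\section{Appendix: proof of Lemma~\ref{lem:twist}}

Recall that $\Delta=\sin^2(\theta/2)$ and $\gamma=\cos^2(\theta/2)$. By
(\ref{eq:hess}) we have $L_{20}\ne0$ and
\begin{equation}\label{eq:disp}
\gamma L_{20}+\Delta L_{02}=0,\qquad
L_{20}\cos^2\theta+L_{02}\sin^2\theta=-(3-4\Delta)L_{20}.
\end{equation}

Suppose $\tau=0$, so that $F^{\pm1}(\zeta)=e^{\pm i\theta}\zeta+O(|\zeta|^4)$.
Let $x_\varepsilon(t)$ be the value of the coordinate $\varphi$ at the point
$\zeta=\varepsilon e^{it}$. After multiplying $\zeta$ by a constant, Taylor's
formula gives
$$x_\varepsilon(t)=2\beta+\varepsilon\cos t
+\varepsilon^2(b_0+b_1\cos2t+b_2\sin2t)+\varepsilon^3r(t)+O(\varepsilon^4).$$
The triple $x_\varepsilon(t-\theta),x_\varepsilon(t),x_\varepsilon(t+\theta)$
solves (\ref{eq:EL}) up to an error $O(\varepsilon^4)$. This says that the
gradient of the averaged action
$${\cal A}[x]=\frac1{2\pi}\int_0^{2\pi}
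L\big(x(t-\theta/2),\,x(t+\theta/2)\big)\,dt$$
at $x_\varepsilon$ is $O(\varepsilon^4)$.

Let $R$ be the coefficient of $\varepsilon^4$ in ${\cal A}[x_\varepsilon]$.
Differentiating in $\varepsilon$ gives
$\frac{d}{d\varepsilon}{\cal A}[x_\varepsilon]=O(\varepsilon^4)$, so $R=0$.
Varying $x_\varepsilon$ in the directions $\varepsilon^2$,
$\varepsilon^2\cos2t$ and $\varepsilon^2\sin2t$ gives first variations
$O(\varepsilon^6)$, so $\partial R/\partial b_j=0$ for $j=0,1,2$.

To compute $R$, insert
\begin{align*}
s-2\beta&=\varepsilon\sqrt\gamma\,\cos t
+\varepsilon^2\big(b_0+\cos\theta\,(b_1\cos2t+b_2\sin2t)\big)+O(\varepsilon^3),\\
d&=\varepsilon\sqrt\Delta\,\sin t
+\varepsilon^2\sin\theta\,(b_1\sin2t-b_2\cos2t)+O(\varepsilon^3)
\end{align*}
into the Taylor series of $L$, which is even in $d$ and has $L_{10}=0$. The
term $r$ contributes $\gamma L_{20}+\Delta L_{02}=0$ times the mean of
$r(t)\cos t$. Using (\ref{eq:disp}), the quadratic, cubic and quartic parts of
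$L$ give, in this order,
\begin{align*}
R={}&\Big[\frac{L_{20}}2\,b_0^2-\frac{(3-4\Delta)L_{20}}4\,(b_1^2+b_2^2)\Big]
+\Big[\frac A4\,b_0+\frac B8\,b_1\Big]\\
&+\frac1{64}\big(\gamma^2L_{40}+2\gamma\Delta L_{22}+\Delta^2L_{04}\big).
\end{align*}
The only critical point of this polynomial is
$$b_0=-\frac{A}{4L_{20}},\qquad b_1=\frac{B}{4(3-4\Delta)L_{20}},\qquad b_2=0,$$
and its value there is $\Theta/64$. Hence $\Theta=0$. \qed

\end{document}
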